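# Non-reduced components of the Hilbert scheme of space curves on quartics with a double line: the range of the genus

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

Write $H_{d,g}$ for the Hilbert scheme of smooth connected curves of degree $d$ and genus $g$ in $\mathbb P^3$, over $\mathbb C$. Call an irreducible component of $H_{d,g}$ a *double-line component* if its general member lies on an integral quartic surface that is singular along a line. We prove the following.

**Theorem.**

**(A)** *Let $d\ge 24$ and $g\ge 4d-36$. Then $H_{d,g}$ has a generically non-reduced double-line component if and only if*
$$g\le\lceil (d-1)^2/8\rceil .$$
*The component can be chosen of multiplicity $16$. More precisely, it has a point at which the completed local ring of $H_{d,g}$ is*
$$\mathbb C[[t_1,\dots,t_n,a_1,\dots,a_4]]/(a_1^2,a_2^2,a_3^2,a_4^2).$$

**(B)** *For $d$ sufficiently large, a generically non-reduced double-line component also exists whenever*
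$$4d-\tfrac14 d^{3/4}\le g<4d-36 .$$

**(C)** *There is an absolute constant $c$ such that, for every $d$, at most $c\,d^{3/4}$ values of $g<4d$ admit a double-line component, reduced or not.*

Thus, for large $d$, the longest interval of genera that occur begins at $4d-\Theta(d^{3/4})$ and ends exactly at $\lceil (d-1)^2/8\rceil$. Only $O(d^{3/4})$ genera occur outside it. We do not determine these remaining genera, nor the best constant in (B).

Non-reduced components of $H_{d,g}$ go back to Mumford [M]. Further examples are due to Gruson–Peskine [GP], Kleppe [K], Ellia [E] and Dolcetti–Pareschi [DP]. The closest result to ours is that of Azziz [Az]. He obtains a non-reduced double-line component for $d\ge147$ and $G(d,8)<g\le (d-1)^2/8$, and in a smaller range for $95\le d\le146$. Here $G(d,8)\sim d^2/16$ is the maximal genus of a curve lying on no septic. Later work treats curves on smooth cubics (Nasu [N]), on smooth quartics and quintics (Kleppe–Ottem [KO]), and on smooth surfaces of higher degree (Dan [D]). For curves on projected scrolls, Zhang [Z] computes the excess dimension of the tangent space, but leaves open whether the families are components.

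That the four pinch points of the quartic contribute four extra tangent directions is shown in [Az]. The difficulty is to prove that the curves cannot leave the quartics. Azziz uses $g>G(d,8)$ to put every generization on a septic. We use two other arguments.

For (A), we deform the surface punctured at its pinch points and compute the obstruction as a sum of residues. This is inspired by the deformations with poles of Mukai–Nasu [MN]. For (B), we construct a surface through the generization from its normal bundle, and let that surface degenerate. The link between normal bundles and curves through given points is as in Perrin [P].

Section 1 prepares the second argument, and §2 contains the first. The theorem is proved in §3, which ends with an arithmetic appendix in the coordinates of [GP]. Kawamata–Viehweg vanishing and the classical theory of surfaces are used freely.

## §1. Surfaces swept out by families of curves

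The normal bundle $N_C$ of $C\in H_{d,g}$ has determinant $\omega_C(4)$. Hence $\chi(N_C)=4d$ and $h^1(N_C)=h^0(N_C(-4))$.

Suppose that $H^1(\mathcal O_C(4))=0$ and $H^1(N_C)\ne0$. Then $\det(N_C(-4))=\omega_C(-4)$ has no sections. So all sections of $N_C(-4)$ lie in one line subbundle, which we denote by $M_C$.

**Proposition 1.1.** *Let $V\subset H_{d,g}$ be an irreducible subvariety with $\dim V\ge4d+2$. Assume that its general member satisfies $H^1(\mathcal O_C(4))=0$ and $h^1(M_C)<2d$. Then there is a rational map $C\mapsto S_C$ from $V$ to some $|\mathcal O_{\mathbb P^3}(s)|$, with fibres of dimension $>2d$, such that for general $C$:*

*(i) $S_C$ is integral, contains $C$, and is not singular along $C$;*

*(ii) on the normalization $Y$ of $S_C$ one has $h^0(\mathcal O_Y(C)(-4))\ge\dim V-4d$.*

*Proof.* For general $C\in V$ put
$$A=M_C(4),\qquad B=N_C/A=\omega_C\otimes M_C^{-1},\qquad \beta=h^0(B),\qquad T_A=T_CV\cap H^0(A).$$
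Then $\beta<2d$ and $\dim T_A\ge\dim V-\beta\ge\beta+4$.

(i) Consider the pairs $(C,Z)$, where $Z$ is a $\beta$-tuple of points of $C$, and the map $(C,Z)\mapsto Z\in(\mathbb P^3)^\beta$. For a general pair, $H^0(B(-Z))=0$. The fibre through this pair is smooth there, of dimension at least $\dim V-2\beta>0$. At this pair and all nearby ones, its tangent space is
$$T_CV\cap H^0(N_C(-Z))\subset H^0(A).$$
So the universal curve over the fibre maps to $\mathbb P^3$ with generic rank $2$, and sweeps out an integral surface $S_{C,Z}$.

Let $z$ be a further general point of $C$. The curves of $V$ through $Z$ and $z$ still form a family of positive dimension. They sweep out both $S_{C,Z}$ and $S_{C,Z'}$, where $Z'$ is $Z$ with any one point replaced by $z$. Hence $S_C=S_{C,Z}$ does not depend on the general tuple $Z$.

The tangent space to the fibre of $C\mapsto S_C$ contains $T_A\cap H^0(A(-Z))$ for every general $Z$. These subspaces span $T_A$: take the basis of $T_A$ dual to evaluation at $\dim T_A$ general points. So the fibre has dimension at least $\dim T_A>2d$. Since $C$ moves on $S_C$, (i) follows.

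(ii) Let $Y'\to Y$ be a resolution. The strict transform of $C$ is isomorphic to $C$. By the previous paragraph, the image of $H^0(N_{C/Y'})$ in $H^0(N_C)$ contains $T_A$. Hence $N_{C/Y'}=A(-R)$ with $R$ effective.

Put $\delta=h^0(N_C)-\dim V$. Then $h^0(M_C)=\dim V-4d+\delta\ge\delta+2$. Since $\mathcal O_C(4)$ embeds in $A$, we have $H^1(A)=0$, and therefore
$$h^0(A(-R))\ge\dim T_A\ge h^0(A)-\delta .$$
Suppose that $R$ contains a divisor $R'$ of degree $\delta+1$. Then $M_C(-R')$ has a section, so $H^1(A(-R'))=0$ and $h^0(A(-R'))=h^0(A)-\delta-1$. This is a contradiction.

Thus $\deg R\le\delta$, and $h^0(N_{C/Y'}(-4))=h^0(M_C(-R))\ge\dim V-4d$. These sections lift to $\mathcal O_{Y'}(C)(-4)$, because $H^1(\mathcal O_{Y'}(-4))=0$. ∎

The next lemma describes the limits of the sections in (ii).

**Lemma 1.2.** *Let $T$ be a smooth affine curve, and let $t$ generate the ideal of a point $0\in T$. Let $\mathcal Y$ be a normal threefold, finite over $\mathbb P^3\times T$ and flat over $T$, with reduced fibre $\mathcal Y_0$. Let $\mathcal C\subset\mathcal Y$ be a smooth family of connected projective curves over $T$. Assume that $\Omega=H^0(\mathcal O_{\mathcal Y}(\mathcal C)(-4))$ is non-zero.*

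*Then $\mathcal Y_0$ is smooth at the generic point of $\mathcal C_0$. Let $Y$ be its component containing $\mathcal C_0$, with normalization $Y^\nu$. The elements of $\Omega$ vanish on all the other components, and restriction embeds $\Omega/t\Omega$ in $H^0(\mathcal O_{Y^\nu}(\mathcal C_0)(-4))$.*

*Proof.* Let $\omega\in\Omega\setminus t\Omega$. Since $\mathcal Y$ is normal and $\mathcal Y_0$ is reduced, the restriction $\bar\omega$ to $\mathcal Y_0$ is a non-zero rational section of $\mathcal O(-4)$. It is regular off $\mathcal C_0$. On the normalization of a component of $\mathcal Y_0$, the bundle $\mathcal O(-4)$ has no non-zero regular section. So $\bar\omega$ vanishes on the components not containing $\mathcal C_0$, and it has a pole over $\mathcal C_0$ on the normalization of $\mathcal Y_0$.

Let $(\mathcal O,\mathfrak m)$ be the local ring of $\mathcal Y$ at the generic point of $\mathcal C_0$, and let $I$ be the ideal of $\mathcal C$. Trivialize $\mathcal O(-4)$. We have $\mathfrak m=I+(t)$ and $\omega I\subset\mathcal O$.

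If $\omega I\subset\mathfrak m$, then $\bar\omega$ preserves the faithful finite module $\mathfrak m/(t)$. It is then integral over $\mathcal O/(t)$, which contradicts the existence of the pole. Hence $\omega I=\mathcal O$, and $\mathcal O/(t)$ is a discrete valuation ring with uniformizer $1/\bar\omega$. All the assertions follow. ∎

## §2. Deformations of surfaces with pinch points in $\mathbb P^3$

**2.1. Notation.** Let $X$ be a smooth projective surface and $\varphi:X\to\mathbb P^3$ a finite morphism. Put $H=\varphi^*\mathcal O(1)$ and $\mathcal N=\mathcal O_X(K_X+4H)$, so that $H^1(\mathcal N)=0$.

We assume that $\varphi$ is unramified on $X^\circ=X\setminus\{R_1,\dots,R_p\}$, and that in analytic coordinates at each $R_i$
$$\varphi(u,v)=(x,y,z)=(u,\,uv,\,v^2).$$
On $X^\circ$, the sheaf $\mathcal N$ is the normal bundle $\varphi^*T_{\mathbb P^3}/T_X$. Near $R_i$ we trivialize it by $du\wedge dv\otimes(dx\wedge dy\wedge dz)^{-1}$. A vector field $\xi$ then has normal component
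$$2v^2\xi_x-2v\,\xi_y+u\,\xi_z. \tag{2.1.1}$$
So $\varphi^*T_{\mathbb P^3}/T_X=\mathcal I_R\mathcal N$, where $\mathcal I_R$ is the ideal of the points $R_i$ (cf. [Az], 3.4). Separating even and odd powers of $v$ in (2.1.1) shows more: *every germ of $\mathcal N$ vanishing at $R_i$ is the normal component of a vector field on the target.*

We work in the analytic topology. A deformation of $\varphi|_{X^\circ}$ over a local Artin algebra $A$ is a deformation $X^\circ_A$ of $X^\circ$ together with a map to $\mathbb P^3$ extending $\varphi$. Such deformations have no automorphisms, so they glue.

Let $A'\to A$ be a small extension with kernel $J$. Liftings to $A'$ exist locally and form a torsor under $\mathcal N\otimes J$. Suppose also that a flat family of curves $C_{A'}\subset\mathbb P^3_{A'}$ is given, with $C_A$ lying on $X_A^\circ$. Then the liftings containing $C_{A'}$ form a torsor under $\mathcal N(-C)\otimes J$. They exist locally, because one can lift an equation of the surface inside the ideal of the curve.

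**2.2. The local model.** On $\{u\ne0\}$ and on $\{v\neq0\}$ respectively, put
$$\psi_1=(u,\ uv,\ v^2+2a/u),\qquad \psi_2=(u+a/v^2,\ uv,\ v^2).$$
To first order, both have normal component $2a$. So, when $a^2=0$, they glue to a deformation $\psi(a)$ of the punctured germ.

For $f=y^2-x^2z+2ax$ we have $f\circ\psi_1=0$ and $f\circ\psi_2=a^2/v^2$. The differential of $y^2-x^2z$ is $-u$ times (2.1.1). Hence the obstruction to lifting $\psi(a)$ to $\mathbb C[a]/(a^3)$ is the Čech cocycle
$$-\,a^2/(uv^2)\quad\text{on }\{uv\ne0\}. \tag{2.2.1}$$

Now let $C\subset X^\circ$ be a smooth connected projective curve that $\varphi$ embeds in $\mathbb P^3$. View $\sigma\in H^0(X,C-4H)$ as a meromorphic section of $\varphi^*\omega_{\mathbb P^3}$ with at most a simple pole along $C$. Near $R_i$ write $\sigma=\sigma_i\,dx\wedge dy\wedge dz$, and put
$$\ell_i(\sigma)=\frac{\partial\sigma_i}{\partial v}(R_i).$$

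**Theorem 2.3.** *Assume that:*

*(a) $H^0(\mathcal N)\to\bigoplus_i\mathcal N|_{R_i}$ is surjective;*

*(b) $H^1(N_{C/X})=H^0(\mathcal N(-C))=H^1(\mathcal N(-C))=0$;*

*(c) $\ell_1,\dots,\ell_p$ are linearly independent.*

*Then the completed local ring $\hat{\mathcal O}$ of the Hilbert scheme of $\mathbb P^3$ at $C$ is*
$$\mathbb C[[t_1,\dots,t_n,a_1,\dots,a_p]]/(a_1^2,\dots,a_p^2),\qquad n=h^0(N_{C/X})+h^0(\mathcal N)-p .$$

*Proof.* By (b) there is an exact sequence
$$0\to H^0(N_{C/X})\to H^0(N_C)\to H^0(X,\mathcal N)\to0 .$$
So each first-order deformation of $C$ lies on a unique first-order deformation of $\varphi|_{X^\circ}$. Let $2a_i$ be the value at $R_i$ of the corresponding section of $\mathcal N$. By (a), the $a_i$ are part of a coordinate system $(t,a)$ on $H^0(N_C)$. Put $P=\mathbb C[[t,a]]$, with maximal ideal $\mathfrak m$, and $\mathfrak a=(a_1^2,\dots,a_p^2)$.

*Step 1: a family over $P/\mathfrak a$.* Put $A_j=P/(\mathfrak a+\mathfrak m^{j+1})$. Call a deformation of $\varphi|_{X^\circ}$ over $A_j$ *standard* if near each $R_i$ it is isomorphic to $\theta_i\circ\psi(a_i)$, where $\theta_i$ is an $A_j$-automorphism of the target germ reducing to the identity. By 2.1, the first-order family over $A_1$ is standard.

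A standard deformation over $A_j$ has standard liftings to $A_{j+1}$ near the $R_i$: lift the $\theta_i$. Its torsor of liftings therefore extends to a torsor on $X$. This torsor is trivial, since $H^1(\mathcal N)=0$, so there is a global lifting.

Near $R_i$, this lifting differs from the standard one by a section of $\mathcal N\otimes J$, which extends over $R_i$ by Hartogs' theorem. By (a), we can change the global lifting so that all these differences vanish at the $R_i$. By 2.1 they are then absorbed into the $\theta_i$, and the lifting is standard.

The curve lifts inside the lifted surface, because $H^1(N_{C/X})=0$. In the limit we obtain a map $\hat{\mathcal O}\to P/\mathfrak a$ that is bijective on cotangent spaces. Hence we may write $\hat{\mathcal O}=P/I$ with $I\subset\mathfrak a$.

*Step 2: $I=\mathfrak a$.* Suppose not. By Nakayama's lemma, the quadratic parts of the elements of $I$ span a proper subspace of $\langle a_1^2,\dots,a_p^2\rangle$. So they have a common zero $(c_1,\dots,c_p)\ne0$. The substitution $t=0$, $a_i=c_i\varepsilon$ then defines a deformation of $C$ over $\mathbb C[\varepsilon]/(\varepsilon^3)$.

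Its first-order part lies on a standard deformation of $\varphi|_{X^\circ}$. Let $o\in H^1(X^\circ,\mathcal N(-C))$ be the obstruction to lifting this surface so that it contains the second-order curve. The $\theta_i$ lift to second order, so by (2.2.1) the class $o$ is represented near $R_i$ by $-c_i^2/(uv^2)$.

For $\sigma\in H^0(C-4H)$, the class $\sigma o$ lies in $H^1(X^\circ,\omega_X)$. It is represented by a closed $(2,1)$-form. By Stokes' theorem, its integrals over small spheres around the $R_i$ add up to zero. Up to a universal non-zero factor, the $i$-th integral is the coefficient of $(uv)^{-1}$ in $c_i^2\sigma_i/(uv^2)$. Therefore $\sum c_i^2\ell_i=0$, contradicting (c). ∎

## §3. Application to the Hilbert scheme $H_{d,g}$

**Theorem 3.1.** *Statements (A), (B) and (C) of the introduction hold.*

### 3.2. Notation and generalities

**3.2.1.** The quartics singular along a line form an irreducible variety $\mathcal Q$ of dimension $25$. We recall the description of its general member $S$, with double line $L$ ([GP]; [Az], 3.2.3).

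The surface $S$ has ordinary singularities. Its normalization $\varphi:X\to S$ is the blow-up of $\mathbb P^2$ at nine points of a smooth cubic, whose strict transform is $E\in|-K_X|$. Let $\Delta,E_1,\dots,E_9$ be the usual basis of $\operatorname{Pic}X$, and put $F=\Delta-E_1$. Then $\varphi$ is given by the complete system $|H|$, where $H=E+F$. It is an isomorphism off $E=\varphi^{-1}(L)$. The map $E\to L$ is a double cover ramified at four points $R_1,\dots,R_4$, where $\varphi$ is as in 2.1, with $E=\{u=0\}$. We have $E^2=0$, $H\cdot E=2$ and $h^0(\mathcal N)=29$.

Let $\mathcal Q^0\subset\mathcal Q$ be a smooth dense open set over which this description holds and the normalizations form a smooth family.

Since $H^1(H)=0$, the map $\varphi$ deforms with the nine points. We take $S$ very general, so that $\operatorname{Pic}X\to\operatorname{Pic}E$ is injective. Then every irreducible curve other than $E$ meets $E$, and so every negative curve is a $(-1)$-curve.

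Conversely, every class $\Gamma$ with $\Gamma^2=K_X\cdot\Gamma=-1$ is a $(-1)$-curve. Indeed, by Riemann–Roch it is effective, hence equal to $\Gamma'+jE$ with $\Gamma'$ irreducible, and $\Gamma'^2+2j=-1$ forces $j=0$.

As $E$ is nef, every nef and big class on $X$ has no higher cohomology.

**3.2.2.** Let $D$ be an effective class with $D\cdot H>0$ and $D+H$ nef, and let $C$ be a general member of $|4H+D|$. This ample system is base point free by Castelnuovo–Mumford regularity, since $H^1(C-H)=H^2(C-2H)=0$. As $H^1(C-E)=0$, it cuts out on $E$ a complete system, of degree at least $6$.

Hence $C$ is smooth and connected, avoids the $R_i$, and contains no fibre of $E\to L$. So $\varphi$ embeds it in $\mathbb P^3$, with
$$d=16+D\cdot H,\qquad g=4d-36+p_a(D). \tag{3.2.3}$$

We have $H^1(N_{C/X})=0$, so $C$ deforms with $X$ over $\mathcal Q^0$ in a smooth family. Let $W(D)\subset H_{d,g}$ be the closure of the image of the irreducible family so obtained. Since $d>16$, the curve determines the quartic. Therefore
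$$\dim W(D)=25+h^0(N_{C/X})=4d+\chi(D)-4 .$$

The sequence $0\to N_{C/X}\to N_C\to\mathcal N|_C\to0$ gives
$$H^0(N_C(-4))=H^0(D|_C)=H^0(X,D). \tag{3.2.4}$$
Thus $h^0(N_C)\ge\dim W(D)+4$ for the general member of $W(D)$. *If $W(D)$ is a component, it is therefore a generically non-reduced double-line component.*

We give two sufficient conditions for $W(D)$ to be a component.

**Proposition 3.3.** *Suppose that $D$ is nef and big and that $D\cdot E\ge4$. Then $W(D)$ is a component of $H_{d,g}$, and the completed local ring at $C$ is as in (A).*

*Proof.* We check the hypotheses of Theorem 2.3. Condition (a) holds because $H^1(\mathcal N(-E))=0$ and $\deg\mathcal N|_E=8$. Condition (b) holds because $H^i(\mathcal N(-C))$ is dual to $H^{2-i}(D)$.

For (c), note that $H^0(D)\to H^0(D|_E)$ is onto. Let $f$ be the equation of $C$, and let a prime denote the derivative along $E$ in fixed local trivializations. Up to a non-zero factor, $\ell_i$ is the functional
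$$s\mapsto s'(R_i)-\lambda_i\,s(R_i)\quad\text{on }H^0(D|_E),\qquad\lambda_i=(f'/f)(R_i).$$
Since $C\cdot E>8$, the $1$-jets of $f|_E$ at the four points can be prescribed. So $(\lambda_i)\in\mathbb C^4$ is general.

The product $\ell_1\wedge\dots\wedge\ell_4$ is a polynomial in the $\lambda_i$, and it suffices to find one non-zero coefficient. The four evaluations $s(R_i)$ are independent unless $D|_E\sim\sum R_i$. In that case $s(R_1),s(R_2),s(R_3),s'(R_4)$ are independent. This proves (c).

Theorem 2.3 now applies, with $n=h^0(N_{C/X})+25=\dim W(D)$. ∎

For the second condition, let $\pi:X\to\mathbb P^1$ be any ruling, with fibre class $F'$. It has eight singular fibres, each the union of two $(-1)$-curves. Choose a component $\Gamma_i$ in each. Contracting the $\Gamma_i$ gives $\mathbb F_\theta$ with $\theta\in\{0,1\}$. Let $\Sigma$ be the pull-back of a section of self-intersection $\theta$. Then $|\Sigma|$ is base point free, and
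$$E=2\Sigma+(2-\theta)F'-\textstyle\sum\Gamma_i .$$

**Proposition 3.4.** *Let $D=\kappa\Sigma+bF'+\sum n_i\Gamma_i$, with $\kappa\in\{0,1\}$ and $0\le n_i\le H\cdot\Gamma_i$. Put $\tau=4+\sum\binom{n_i}2$. If $b\ge20\tau$, then $W(D)$ is a component of $H_{d,g}$.*

*Proof.* We show that the pencil $\pi|_C$ deforms with $C$ (Steps 1–4), and then that the surface deforms too (Step 5).

*Step 0: numerical facts.* Put $e=H\cdot F'\ge2$ and $k=C\cdot F'=4e+\kappa$. For $0\le j\le b$, the class $D-jF'+H$ is nef, and $\sum n_i\Gamma_i$ is the fixed part of $|D-jF'|$. So $C-jF'$ is ample, and Riemann–Roch gives $h^1(D-jF')=\tau-4$. It follows that
$$b+1\le h^0(D)\le2b+3,\qquad \dim W(D)=4d+h^0(D)-\tau,\qquad h^0(\mathcal N|_C)=25+\tau .$$

Since $(K_X+D)\cdot F'<0$ and $H^1(K_X-4H)=0$, the bundle $\omega_C(-4)$ has no sections. So $H^1(\mathcal O_C(4))=0$ and $g\le4d$.

We have $H\cdot\Gamma_i\le e$, hence $H\cdot\Sigma\le4e$ by the formula for $E$. Also $\sum n_i\le\tau+4$. Therefore
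$$2b<d\le e(b+\tau+16)\le\tfrac54eb .$$

Let $U\subset H^0(D)$ have codimension at most $\tau$, and let $0\ne\sigma\in H^0(D-bF')$. Put
$$U_\sigma=\{P\in H^0(\mathcal O_{\mathbb P^1}(b)) : P\sigma\in U\}.$$
Then $\dim U_\sigma\ge b+1-\tau>b/2+1$. This gives:

$(*)$ *Some ratio of elements of $U_\sigma$ has degree at least $b-\tau$, and these ratios generate the field $\mathbb C(\mathbb P^1)$.*

Let $V$ be a component containing $W(D)$, and suppose that $V\ne W(D)$.

*Step 1: Proposition 1.1 applies to $V$.* For general $C'\in V$ put $\rho=h^0(M_{C'})$. Then
$$h^0(D)-\tau\le\dim V-4d\le\rho\le h^0(D).$$
Specialize $C'$ to $C$ along a curve. By (3.2.4), the limit of $H^0(N_{C'}(-4))$ is a subspace $U\subset H^0(D)$ of codimension at most $\tau$.

By $(*)$, some ratio of elements of $U$ has degree at least $k(b-\tau)$ on $C$. The degree of a rational function cannot increase under specialization. So $\deg M_{C'}\ge4e(b-\tau)\ge\frac{19}5eb$, and
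$$h^1(M_{C'})=\rho+g-1-\deg M_{C'}\le2b+2+4d-\tfrac{19}5eb<2d .$$

*Step 2: choice of a degeneration.* Let $\bar V\subset V\times|\mathcal O(s)|$ be the closure of the graph of $C'\mapsto S_{C'}$, and choose a point $(C,S')\in\bar V$. The fibre of $\bar V$ over $S'$ has dimension $>2d$ at this point.

Choose a set $Z\subset C$ of $25+\tau$ points with $H^0(\mathcal N|_C(-Z))=0$. The scheme of space curves through $Z$ has tangent space $H^0(N_{C/X}(-Z))$ at $C$. So near $C$ it coincides with the system of members of $|C|$ through $Z$.

Passing through $Z$ imposes at most $2(25+\tau)<2d$ conditions. Hence the fibre over $S'$ contains a positive-dimensional family of members of $|C|$, including $C$. It follows that $S\subset S'$. Replacing $C$ by a nearby general member of this family, we may assume that $S$ is the only component of $S'$ containing $C$.

Take a smooth affine curve $T\to\bar V$ with $0\mapsto(C,S')$, whose general point $C_t$ is general in $V$. In particular $C_t\notin W(D)$. Let $\mathcal Y$ be the normalization of the corresponding family of surfaces. After a finite base change, $\mathcal Y_0$ is reduced. The family of curves lifts to $\mathcal C\subset\mathcal Y$, by 1.1(i).

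We are in the situation of Lemma 1.2. By 1.1(ii), the space $U=\Omega/t\Omega$ has dimension at least $h^0(D)-\tau$.

The component $Y$ maps onto $S$, say with degree $j$. The norm from $Y^\nu$ to $X$ of a non-zero element of $U$ is a non-zero section of $C-4jH$. Intersecting with $F'$ gives $k\ge 4je$, so $j=1$. Thus $Y^\nu=X$, and $U\subset H^0(D)$ has codimension at most $\tau$.

*Step 3: $\mathcal Y_0$ is smooth along a general fibre of $\pi$.* Otherwise there is an irreducible curve $G\subset X$, dominating $\mathbb P^1$, that maps into the singular locus of $\mathcal Y_0$. By Lemma 1.2, $G\neq C$. Choose $\sigma\in H^0(D-bF')$ not vanishing on $G$.

No non-zero element of $U_\sigma\cdot\sigma$ vanishes on $G$. By Lemma 1.2, the image of $G$ therefore lies on no other component of $\mathcal Y_0$. So $Y$ is non-normal along this image, which forces $G=E$.

At the generic point of $L$, the quotient $\varphi_*\mathcal O_X/\mathcal O_S$ has length one. Hence $Y\to S$ is an isomorphism there. Consequently the ratios of elements of $U_\sigma$, viewed on $E$, are functions on $L$. By $(*)$, the two double covers $\pi|_E$ and $E\to L$ coincide. Then $F'|_E\sim H|_E$, contrary to the injectivity of $\operatorname{Pic}X\to\operatorname{Pic}E$.

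*Step 4: the pencil deforms.* By Step 3, a general fibre of $\pi$ is a smooth rational curve in the smooth locus of $\mathcal Y\to T$, with trivial normal bundle. So the fibres $\Phi_u$, for $u$ in a small disc, deform to curves $\Phi_{u,t}\subset\mathcal Y_t$. For small $t\ne0$, these are fibres of a ruling of a resolution of $\mathcal Y_t$, over a curve $B_t$ of some genus $q_t$. The map $C_t\to B_t$ has degree $k$.

The divisor $C_t\times_{B_t}C_t\subset C_t\times C_t$ has bidegree $(k,k)$ and self-intersection $k^2(2-2q_t)$. Along a sequence $t\to0$, these divisors converge to an effective divisor of bidegree $(k,k)$. The limit contains $(\Phi_u\cap C)^2$ for all $u$ in the disc, so it equals $C\times_{\mathbb P^1}C$. Comparing self-intersections gives $q_t=0$ for almost all terms of the sequence.

By semicontinuity, $h^0(\mathcal O_{C_t}(\Phi_{u,t}))\ge2$ for small $t$. On the other hand $h^0(\mathcal O_C(F'))=2$, because $C-F'$ is ample. So both sections extend, and $\pi|_C$ deforms to maps $C_t\to\mathbb P^1$.

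*Step 5: the surface deforms.* As $F'|_E\not\sim H|_E$, the map $(\varphi,\pi)$ embeds $X$ in $\mathbb P^3\times\mathbb P^1$. Its normal bundle $\mathcal V$ fits into a sequence
$$0\to\mathcal O_X(2F')\to\mathcal V\to\mathcal I_R\mathcal N\to0 .$$
We claim that $H^1(\mathcal V(-C))=0$.

Let $\Gamma\cong\mathbb P^1$ be a component of a fibre of $\pi$, and put $h=H\cdot\Gamma$. At a general point of $\Gamma$, the map $\varphi^*T_{\mathbb P^3}\to\mathcal V$ is onto. So both summands of $\mathcal V|_\Gamma$ have degree at least $h$. Their degrees add up to at most $4h-1$, so both are less than $3h\le C\cdot\Gamma$.

Hence $\mathcal V(-C)$ has no section on any fibre. Multiplication by any non-zero linear form on $\mathbb P^1$ is therefore injective on $H^1(\mathcal V(-C+jF'))$, for every $j$. Every non-zero binary form is a product of linear forms. So if $H^1(\mathcal V(-C))\ne0$, then $h^1(\mathcal V(-C+\tau F'))\ge\tau+1$. But the sequence above gives
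$$h^1(\mathcal V(-C+\tau F'))\le h^1(-C+(\tau+2)F')+4+h^1(D-\tau F')=\tau .$$
This proves the claim.

As in 2.1 (cf. [K]), $H^1(\mathcal V(-C))$ contains the obstructions to making $X$ follow a deformation of $C$ in $\mathbb P^3\times\mathbb P^1$. So the flag Hilbert scheme is smooth at $(C,X)$ over the Hilbert scheme of curves. By Step 4, $C_t$ lies on a small deformation $X_t\subset\mathbb P^3\times\mathbb P^1$ of $X$.

The surface $X_t$ is the normalization of a quartic close to $S$, whose general plane section has geometric genus $2$. This quartic is singular along a line, so it belongs to $\mathcal Q^0$. Hence $C_t\in W(D)$, a contradiction. ∎

We turn to necessary conditions. In the next two propositions, $S\in\mathcal Q$ is an *arbitrary* integral quartic. We write $X$ for the minimal resolution of its normalization, $K=K_X$, and $\gamma\le2$ for the genus of a general member of $|H|$. Since $K\cdot H=2\gamma-6<0$, the surface $X$ is ruled.

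**Proposition 3.5.** *One has $K^2\ge-8$. Every smooth connected curve $C\subset S$ of degree $d\ge4$ has genus $g\le\lceil(d-1)^2/8\rceil$.*

*Proof.* The curve is not contained in $\operatorname{Sing}S$, and we identify it with its strict transform. We must show that $8(g-1)<(d-1)^2$. The Hodge index theorem, applied to $2C+K$ and $H$, gives
$$8(g-1)+K^2\le(d+\gamma-3)^2 .$$

If $K+H$ is nef, then $K^2\ge8-4\gamma\ge0$. If not, the cone theorem and the minimality of $X$ show that $X$ is $\mathbb P^2$ or a $\mathbb P^1$-bundle whose fibres $f$ have $H\cdot f=1$. In the latter case $K^2=8-8\gamma$. So $K^2\ge-8$, and only two cases remain, both with $\gamma=2$.

*First case: $K+H$ is nef, $K^2=0$ and $8(g-1)=(d-1)^2$.* Then $2C+K\equiv\frac{d-1}2H$ and $4\mid d-1$, so $K$ is numerically divisible by $2$. Thus $X$ is a $\mathbb P^1$-bundle over an elliptic curve, and its minimal section $\sigma$ has $\sigma^2=-\epsilon$ with $\epsilon\ge0$ even. We have $2=-K\cdot H=2H\cdot\sigma+\epsilon H\cdot f$ and $H\cdot f\ge2$. Hence $H\cdot\sigma=1$, which is impossible for a base point free system on an elliptic curve.

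*Second case: $X$ is a scroll over a curve $B$ of genus $2$.* A general plane section gives an extension $0\to\mathcal O_B\to\mathcal E\to\mathcal L\to0$, where $\mathcal E$ is the direct image of $H$. Here $\deg\mathcal L=4$, and $\mathcal L\ne\omega_B^2$ because $\mathcal L$ defines a birational map.

Since $h^0(\mathcal E)\ge4$, all sections of $\mathcal L$ lift. So the extension class annihilates the image of $H^0(\mathcal L)\otimes H^0(\omega_B)\to H^0(\mathcal L\otimes\omega_B)$. This map is onto by the base point free pencil trick. The extension therefore splits, and $X$ has a section $\sigma$ with $H\cdot\sigma=0$.

Write $C\equiv aH+bf$, so that $b=C\cdot\sigma\ge0$. From $K\equiv-2H+6f$ we get $(d-1)^2-8(g-1)=(b-1)^2+8b>0$. ∎

**Proposition 3.6.** *Let $d$ be large, and suppose that $H_{d,g}$ has a double-line component with $\mu:=4d-g\ge d^{3/4}$. Then there are $j\in\{1,2\}$ and a positive integer $e=O(d^{1/4})$ such that*
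$$\mu=jd/e+O(e^2).$$
*The implied constants are absolute.*

*Proof.* The component has dimension at least $4d$. So some integral $S\in\mathcal Q$ carries a family of its curves of dimension at least $4d-25$. A general member $C$ is nef on $X$, and $h^0(\mathcal O_C(C))\ge4d-25>g$. Hence $\mathcal O_C(C)$ is non-special, and
$$r:=-K\cdot C\ge\mu-24 .$$
Also $X\ne\mathbb P^2$, since there the genus would be quadratic in $d$.

For $\lambda>C^2/r$, the class $C+\lambda K$ is negative on $C$, so it is not pseudo-effective. Contract successively the extremal $(-1)$-curves on which it is negative. We reach either a ruling on whose fibres it is negative, or $\mathbb P^2$. In the latter case, take the pencil of lines through a blown-up point. Letting $\lambda$ tend to $C^2/r$, we obtain a ruling of $X$ whose fibre $G$ satisfies
$$k:=C\cdot G\le3C^2/r\le24d/r+3=O(d^{1/4}).$$

Let $e_i$ be the total exceptional classes of $X$ over a $\mathbb P^1$-bundle for this ruling. There are at most $16$ of them, by Proposition 3.5. The classes $\epsilon_i=e_i-G/2$ span $\langle K,G\rangle^\perp$, and $\epsilon_i\cdot\epsilon_l=-\delta_{il}$. For a class $Z$ put $k_Z=Z\cdot G$ and $r_Z=-K\cdot Z$. Then
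$$Z\cdot Z'=\tfrac12(k_Zr_{Z'}+k_{Z'}r_Z)-\tfrac14K^2k_Zk_{Z'}-\textstyle\sum_i(Z\cdot\epsilon_i)(Z'\cdot\epsilon_i).$$
If $Z$ is nef, then $|Z\cdot\epsilon_i|\le k_Z/2$. With $e=H\cdot G\ge1$, this gives
$$d=er/2+O(ke),\qquad 2g-2=(k-1)r+O(k^2).$$

The first equation shows that $e=O(d/r)=O(d^{1/4})$. Together they give
$$\mu=jr/2+O(k^2+e^2),\qquad j=4e-k+1 .$$
The error is $O(d^{1/2})$, while $d^{3/4}\le\mu\le r+24$. Hence $j\in\{1,2\}$. So $k\le4e$ and $r/2=d/e+O(e)$, and the result follows. ∎

### Proof of Theorem 3.1

Put $d'=d-16$ and $g'=g-4d+36$, and note that
$$(d-1)^2/8=(d'-1)^2/8+4d-36 .$$

(A) Necessity is Proposition 3.5. For existence, we have $d'\ge8$ and $0\le g'\le\lceil(d'-1)^2/8\rceil$. Apply Proposition 3.3 and (3.2.3) to the class given by Lemma 3.7 below.

(B) Apply Proposition 3.4 to the class given by Lemma 3.8 below, with $m=1-g'$. The resulting component is generically non-reduced by 3.2.2.

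(C) By Proposition 3.6, the number of possible values of $\mu>0$ is at most
$$d^{3/4}+\sum_{e\le O(d^{1/4})}O(e^2)=O(d^{3/4}).\qquad∎$$

### Arithmetic appendix

We return to the surface $X$ of 3.2.1. Besides the four-square theorem, we use the three-square theorem in the following form. A positive integer congruent to $1$ or $2$ modulo $4$ is a sum of three squares. One congruent to $3$ modulo $8$ is a sum of three odd squares.

Following [GP], give a class $Z$ the coordinates $(v,r,\alpha)$, where
$$v=Z\cdot F,\qquad r=Z\cdot E,\qquad \alpha_i=Z\cdot E_{i+1}-v/2\quad(1\le i\le8).$$
The triples that occur are those with $v,r\in\mathbb Z$, $\alpha\in(v/2+\mathbb Z)^8$ and $\sum\alpha_i\equiv v+r\pmod2$. When $v$ is odd, the last condition can always be arranged by changing the sign of one coordinate. We have
$$Z\cdot Z'=\tfrac12(vr'+v'r)-\alpha\cdot\alpha',\qquad Z\cdot H=v+r,\qquad2p_a(Z)-2=(v-1)r-|\alpha|^2 .$$

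A $(-1)$-curve $\Gamma$ has coordinates $(|\zeta|^2-1,\,1,\,\zeta)$, so
$$2r\,Z\cdot\Gamma=Z^2-r^2+|\alpha-r\zeta|^2 .$$
A class with $r>0$ and $Z^2\ge0$ is effective by Riemann–Roch. It is therefore nef as soon as
$$Z^2+|\alpha-r\zeta|^2>r^2-2r\quad\text{for all }\zeta\in\mathbb Z^8\cup(\tfrac12+\mathbb Z)^8. \tag{N}$$

**Lemma 3.7.** *Let $d'\ge8$ and $0\le g'\le\lceil(d'-1)^2/8\rceil$. There is a nef and big class $D$ with $D\cdot H=d'$, $p_a(D)=g'$ and $D\cdot E\ge4$.*

*Proof.* For $g'=0$, take $\Delta+jF$ or $\Delta-E_2+jF$, of degrees $4+2j$ and $3+2j$ respectively.

For $g'\ge1$, we choose $r\ge4$, put $v=d'-r$, and look for $\alpha$ with
$$|\alpha|^2=n:=(v-1)r-2g'+2 .$$
If $v$ is even and $n\ge0$, use four squares; the parity condition is then automatic. If $v$ is odd and $n\ge2$, then $n$ is even. In that case take five coordinates equal to $\pm\frac12$, and write $4n-5$ as a sum of three odd squares. In both cases $D^2=2g'-2+r>0$. It remains to ensure (N).

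*Case $1\le g'\le3$.* Take $r=4$, so that $n\ge8$. Choose $\alpha$ of the form
$$(0,1,2,0,*,*,*,*)\ \text{ for $v$ even},\qquad\tfrac12(\pm1,1,1,3,3,*,*,*)\ \text{ for $v$ odd}.$$
This is possible by the same two theorems on squares. The coordinates of $4\zeta$ are all $\equiv0$ or all $\equiv2\pmod4$. So $|\alpha-4\zeta|^2\ge5$, and (N) holds because $D^2\ge4$.

*Case $4\le g'\le(d'-1)^2/8$.* Take the least $r\ge4$ with $2g'\le r(d'-1-r)$. Then $r\le d'/2$ and $n\ge2$. If $r=4$, then $D^2>8$. If $r>4$, minimality gives $2g'>(r-1)(d'-r)\ge r(r-1)$, so $D^2>r^2-2$. In both cases (N) holds.

*Case $g'>(d'-1)^2/8$.* Then $d'\not\equiv1\pmod4$. Take the even $v$ with $|d'+1-2v|\le1$. We get $v\ge r\ge4$ and $n\in\{0,1\}$. So $D^2=vr-n\ge r^2-1$, and (N) holds. ∎

**Lemma 3.8.** *Let $d$ be large and $1\le m\le\frac14d^{3/4}$. There is a class $D$ as in Proposition 3.4 with $D\cdot H=d'=d-16$ and $p_a(D)=1-m$.*

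*Proof.* It suffices to find $\kappa\in\{0,1\}$, an even integer $e\ge32$, an integer $r$, and vectors $\eta\in\mathbb Z^8$ and $\nu\in(\kappa/2+\mathbb Z)^8$, such that:

1. $|\eta|^2=2e-4$, some coordinate of $\eta$ equals $1$, and $\eta_8=0$;
2. $|\nu|^2=N$ and $\eta\cdot\nu=p$, where $N:=2m-(1-\kappa)r$ and $p:=er/2+\kappa-d'$;
3. $16N\le e^2$ and $r\ge21N+163$.

Indeed, after possibly changing the sign of $\nu_8$, we then have classes
$$F_0=(e-2,2,\eta),\qquad H_0=E+F_0=(e,2,\eta),\qquad D_0=(\kappa,r,\nu).$$
By (2), $D_0\cdot H_0=d'$ and $p_a(D_0)=1-m$.

By (1), $F_0^2=0$ and $\eta\ne2\zeta$ for all $\zeta$ in (N), so $F_0$ is nef. As $F_0\cdot E=2$, it is the fibre class of a ruling. Contracting along this ruling to $\mathbb F_1$ gives a second exceptional basis of $\operatorname{Pic}X$. Hence there is an isometry $w$ of $\operatorname{Pic}X$ with $w(E)=E$ and $w(F_0)=F$. By 3.2.1, $w$ permutes the $(-1)$-curves. So $F'=w(F)$ is again the fibre class of a ruling, and $w(H_0)=H$. Put $D=w(D_0)$.

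The $i$-th singular fibre of $F'$ has a component $\Gamma_i$ with $-D\cdot\Gamma_i=n_i:=|\nu_i|-\kappa/2\ge0$. Thus $D=\kappa\Sigma+bF'+\sum n_i\Gamma_i$ for some $b$, and
$$H\cdot\Gamma_i\ge e/2-|\eta|\ge e/4\ge n_i .$$
Finally $\tau\le4+N/2$ and $r=\kappa(2+\theta)+2b+\sum n_i\le3+2b+N$. So (3) gives $b\ge20\tau$.

We now solve (1)–(3).

*First range: $m\le d^{1/4}$.* Take $\kappa=1$ and $r=42m+164$. Choose the even $e$ for which $0\le p<r$. Then $e$ has order at least $d^{3/4}$, and (3) holds.

Put $B=2p-1$. The integer $4(2e-5)-B^2$ is positive and congruent to $3$ modulo $8$. Write it as $x^2+y^2+z^2$ with $x,y,z$ odd and $4\mid B+x+y+z$. As in Cauchy's lemma on four squares, consider the four integers $(B\pm x\pm y\pm z)/4$ with an even number of minus signs. They have sum $B$ and sum of squares $2e-5$. Call them $\eta_1,\dots,\eta_4$, and take
$$\eta=(\eta_1,\eta_2,\eta_3,\eta_4,1,0,0,0),\qquad\nu=\tfrac12(1,1,1,1,1,*,*,*).$$
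The last three entries come from writing $8m-5$ as a sum of three odd squares.

*Second range: $m>d^{1/4}$.* We shall take $e\equiv2\pmod4$. As $e/2$ is odd, we can then choose $r$ so that $p$ is even and $0\le p<e$.

If $m\le d^{3/5}$, take $\kappa=1$ and $|e-m^{3/5}|\le2$. Then $N=2m$, and $r\sim2d/e$ has order at least $d^{16/25}$. So (3) holds, and $N\ge3e$.

If $m>d^{3/5}$, take $\kappa=0$, put $e_0=d'/m$, and choose $e$ with
$$2e_0^2/m\le e-e_0<2e_0^2/m+4 .$$
Then $e\sim e_0\to\infty$ and $N=2m(e-e_0)/e-2p/e$. Since $m/e^3\le m^4/d'^3\le\frac1{256}+o(1)$, we get
$$3e\le N\le4e+8m/e\le\left(\tfrac1{32}+o(1)\right)e^2 .$$
In particular $N=o(m)$, while $r=2m-N$. So (3) holds again.

In both cases the vectors are constructed as follows. Let $x$ be the largest odd integer not exceeding $\sqrt e$. The integer $2e-5-x^2$ is congruent to $2$ modulo $4$; write it as $\eta_3^2+\eta_4^2+\eta_5^2$. Then $p'=p-\kappa(\eta_3+\eta_4+\eta_5)/2$ is an integer. Choose $y\in\kappa/2+\mathbb Z$ with $|y-p'/x|\le1$, and put $z=p'-xy$. Take
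$$\eta=(x,1,\eta_3,\eta_4,\eta_5,0,0,0),\qquad\nu=(y,z,\tfrac\kappa2,\tfrac\kappa2,\tfrac\kappa2,\nu_6,\nu_7,\nu_8).$$
Then (1) holds and $\eta\cdot\nu=p$. It remains to solve
$$\nu_6^2+\nu_7^2+\nu_8^2=N':=N-y^2-z^2-\tfrac34\kappa .$$
Here $N'>0$, because $y^2+z^2\le(2+o(1))e$.

If $\kappa=1$, then $4N'\equiv3\pmod8$. If $\kappa=0$, then $y\equiv z\pmod2$ and both parities of $y$ are available, so we can arrange $N'\equiv1$ or $2\pmod4$. In either case the three-square theorem completes the proof. ∎
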